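\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dc}{dd^c}
\newcommand{\Xt}{\tilde X}
\newcommand{\ot}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Locally conformal parallel $\mathrm U(n)$ manifolds:\\ the radius function and the positive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weight bundle of every compact locally conformal K\"ahler manifold is nef. When the Lee form is not exact, we also prove that closed positive forms of intermediate degree are degenerate at every point, and that two such forms of complementary degrees have zero product. Both statements extend to $dd^c$-closed forms outside bidegree $(n-1,n-1)$.
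\end{abstract}

\section{Introduction}

A compact locally conformal parallel $\mathrm G_2$ or $\mathrm{Spin}(7)$ manifold with non-exact Lee form is covered by a Riemannian cone. This was shown by Ivanov, Parton and Piccinni \cite{IPP}, using the Ricci-flatness of the local metrics. The same reasoning applies to the groups $\mathrm{SU}(n)$ and $\mathrm{Sp}(n)$. In those cases the radius $r$ of the cone governs the complex geometry. The form $\dc\log r^2$ descends to the manifold, is semipositive of rank $n-1$, and singles out a complex direction at every point.

For the group $\mathrm U(n)$, that is, for locally conformal K\"ahler (LCK) manifolds, there is in general no cone and no fibration over the circle. Inoue surfaces and Oeljeklaus--Toma manifolds \cite{OT} are not covered by K\"ahler cones, and Kato surfaces \cite{Br} have non-zero Euler characteristic. Our aim is to show that the two features of the radius just described survive, in a weaker form, on every compact LCK manifold.

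Let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$, with $d\omega=\theta\wedge\omega$ and $d\theta=0$. It is called \emph{strict} LCK if the Lee form $\theta$ is not exact. On a suitable covering $\theta=-d\rho$, and $e^\rho\omega$ is K\"ahler. The function $\rho$ plays the role of $\log r^2$. The form $\kappa=\dc\rho$ descends to $X$, and is a positive multiple of the curvature of the weight bundle.

\medskip
\noindent{\bf Theorem A}
{\em Let $(X,\omega)$ be a compact strict LCK manifold. Then the Bott--Chern class of $\kappa$ is nef. That is, for every $\eps>0$ there is a smooth function $f$ on $X$ with $\dc(\rho+f)\ge-\eps\omega$.}

\medskip
A smooth positive $(p,p)$-form $\Theta$ on $X$, with $1\le p\le n-1$, will be called \emph{admissible} if $d\Theta=0$, or if $\dc\Theta=0$ and $p\le n-2$.

\medskip
\noindent{\bf Theorem B}
{\em Let $X$ be a compact strict LCK manifold of dimension $n$.
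\begin{enumerate}
\item At every point of $X$, an admissible $(p,p)$-form vanishes on some complex $p$-plane.
\item If $\Theta$ and $\Theta'$ are admissible forms of bidegrees $(p,p)$ and $(n-p,n-p)$, then $\Theta\wedge\Theta'=0$.
\end{enumerate}}

\medskip
It follows that a compact strict LCK manifold has no astheno-K\"ahler metric for $n\ge3$, no holomorphic symplectic form for $n\ge4$, and no generically finite holomorphic map onto a product ({\bf Corollary~\ref{cor1}}). Moreover, a closed semipositive $(1,1)$-form of rank $n-1$ has a kernel that does not depend on the form ({\bf Corollary~\ref{cor2}}). This extends the canonical foliation of Vaisman manifolds.

Ornea and Verbitsky \cite{OV} conjectured that $\kappa$ is pseudoeffective. This was recently proved by Pan, Sheng and You \cite{PSY}. Its consequence that $X$ has no strongly Gauduchon metric, hence no balanced one, was also obtained by Gentili and Otiman \cite{GO}. Theorem A strengthens pseudoeffectivity to nefness, and nefness cannot be improved to semipositivity (Remark~\ref{sharp}).

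The non-existence of several kinds of everywhere strictly positive admissible forms was known for Vaisman manifolds \cite{AO}. For $p=1$ it was conjectured in \cite{OV}, and proved in \cite{GO} for Kato manifolds and for LCK manifolds with potential. That $X$ is never a product is a theorem of Stanciu \cite{St}, after partial results in \cite{OVV}. Theorem B (ii) contains this theorem.

The proofs use a free boundary Monge--Amp\`ere problem on the K\"ahler covering, which moves a fixed amount of volume towards the end where the metric shrinks. The idea of concentrating Monge--Amp\`ere mass is due to Demailly and P\u aun \cite{DP}. Testing the solution against a given positive form is a device of Chiose \cite{Ch}, refined by Popovici \cite{Po}. Envelopes of subsolutions are treated in \cite{GLZ}, and their contact sets in \cite{DT}.

These results fall short of a classification of compact LCK manifolds. In particular, they do not decide Vaisman's question \cite{Va} whether a strict LCK manifold can have the topology of a K\"ahler manifold.

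\section{Preliminaries}

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge2$, and $\dc=i\partial\bar\partial$. We fix a Hermitian form $\eta$ on $X$ and put $dV=\eta^n$.

A real $(p,p)$-form $\Theta$ is \emph{positive} if it restricts to a non-negative volume form on every complex $p$-plane. It is \emph{strictly positive} at a point if none of these restrictions vanishes there. If $\Theta$ is positive, then $\Theta\wedge\beta^{n-p}\ge0$ for every semipositive $(1,1)$-form $\beta$.

A \emph{Gauduchon form} is a strictly positive $\dc$-closed $(n-1,n-1)$-form. Such forms always exist \cite{Ga}. By Lamari's lemma \cite[Lemme 3.3]{La}, a closed real $(1,1)$-form $\alpha$ is pseudoeffective if and only if $\int_X\alpha\wedge\Theta\ge0$ for all Gauduchon forms $\Theta$. Here pseudoeffective means that $\alpha+\dc\psi\ge0$ for some distribution $\psi$.

\paragraph{Weak structures.}
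To treat subvarieties we let $\omega$ degenerate. Let $\theta$ be a closed non-exact real 1-form, and let $\pi\colon\Xt\to X$ be the smallest connected Galois covering on which $\theta=-d\rho$. Its group $\Gamma$ acts by $\gamma^*\rho=\rho+\ell(\gamma)$, where $\ell\colon\Gamma\to\R$ is a non-zero homomorphism. The forms $d\rho$, $d^c\rho$ and $\kappa=\dc\rho$ descend to $X$, and $\kappa$ is $d$-exact on $X$.

We call $(\omega,\theta)$ a \emph{weak structure} if $\omega$ is a smooth semipositive $(1,1)$-form, positive at some point, such that for some constant $C$
\begin{equation}\label{weak}
d\omega=\theta\wedge\omega,\qquad -C\omega\le\kappa\le C\omega,\qquad d\rho\wedge d^c\rho\le C\omega .
\end{equation}
Then $\ot=e^\rho\omega$ is closed on $\Xt$, and $\gamma^*\ot=e^{\ell(\gamma)}\ot$. A strict LCK structure is a weak structure. So is its pull-back to a resolution of an irreducible subvariety of dimension at least 2, provided the pull-back of $\theta$ is not exact.

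\paragraph{The space of scales.}
No multiple of $\ot$ is preferred, so we use all of them together. Put $Y=X\times\R$, with coordinate $s$ on the second factor. The map
\[
\Xt\times\R\to Y,\qquad (x,t)\mapsto\big(\pi(x),\ \rho(x)+t\big)
\]
is the quotient by the action $\gamma(x,t)=(\gamma x,t-\ell(\gamma))$. Thus a function $u$ on $Y$ is a family of functions $u_t$ on $\Xt$ with $\gamma^*u_t=u_{t+\ell(\gamma)}$.

On $Y$ the operators $d$ and $d^c$ are always taken along $\Xt$, with $t$ fixed. In particular $ds=d\rho$ and $\dc s=\kappa$, and
\[
\Omega=e^s\omega=e^t\ot
\]
is closed.

An equivariant measurable family of measures $m_t$ on $\Xt$ defines a measure on $Y$. Over an open subset of $\Xt$ that embeds in $X$, it is $m_t\,dt$. The constant family $dV$ gives $dV\,ds$. Integrals over subsets of $Y$ are understood in this sense. A partition of unity on $X$, and Stokes' theorem for each $t$, give
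\begin{equation}\label{stokes}
\int_Y\Phi\wedge\dc T=\int_Y\dc\Phi\wedge T .
\end{equation}
Here $\Phi$ is smooth, $T$ and $\dc T$ are measurable families of currents with locally bounded masses, and the supports of $\Phi$ and $T$ meet in a compact set.

\paragraph{Pluripotential theory.}
We need the following facts about locally bounded plurisubharmonic (psh) functions; see \cite{BT82,GZ}.

\begin{itemize}
\item[(P1)] The currents $(\dc\psi)^j$ are weakly continuous along locally bounded monotone sequences. Moreover
\[
(\dc\max(a,b))^n\ge\mathbf 1_{\{a\ge b\}}(\dc a)^n+\mathbf 1_{\{a<b\}}(\dc b)^n .
\]
\item[(P2)] Let $B\subset\C^n$ be a ball, $\mu$ a non-negative continuous volume form on $\bar B$, $\eps>0$, and $\varphi\in C(\partial B)$. There is a psh function $\psi\in C(\bar B)$ with $(\dc\psi)^n=e^{\eps\psi}\mu$ and $\psi=\varphi$ on $\partial B$. It dominates every bounded psh $\psi'$ with $(\dc\psi')^n\ge e^{\eps\psi'}\mu$ and $\limsup\psi'\le\varphi$ at $\partial B$ \cite{BT79,Ce}.
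\item[(P3)] Let $H$ be a constant Hermitian form on $\C^n$ and $g\ge0$ a bounded measurable function. If $(\dc\psi)^n\ge gH^n$, then $\dc\psi\wedge H^{n-1}\ge g^{1/n}H^n$ \cite{Di}.
\end{itemize}

We also use the standard compactness of subharmonic functions. On a connected manifold, consider the non-positive $\alpha$-psh functions, for a fixed smooth closed form $\alpha$, that vanish at some point of a fixed compact set. They form a relatively compact subset of $L^1_{\rm loc}$. The same holds in $\R^{2n}$ for non-positive quasi-subharmonic functions with Laplacian at least $-C$ that vanish at the origin.

\section{Structure of compact manifolds}

Fix a weak structure $(\omega,\theta)$ on $X$. Let $\Pc$ be the set of bounded functions $u\le0$ on $Y$ such that:
\begin{itemize}
\item each $u_t$ is $e^t\ot$-psh;
\item $u=0$ on $\{s\ge s_1\}$, for some $s_1>0$ depending on $u$;
\item for each $x$, the function $t\mapsto e^{-t}u_t(x)$ is non-decreasing and right continuous.
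\end{itemize}
We write $\Omega_u=\Omega+\dc u$. By the last condition, $u$ is a Borel function. By (P1), the currents $\Omega_u^j$ are weakly right continuous in $t$, so they form measurable families.

The first lemma says that no mass is lost at $s=-\infty$, except in bidimension $(1,1)$.

\begin{lem}\label{cons}
Let $u\in\Pc$, and let $\Theta$ be a smooth positive $(n-q,n-q)$-form on $X$ with $\dc\Theta=0$.
\begin{enumerate}
\item If $q=1$ and $\delta=\int_X\kappa\wedge\Theta$, then
\[
\int_{\{s\le0\}}\Theta\wedge\Omega_u\le C\|\Theta\|_{C^2}\big(1+\|u\|_{L^1(\{0\le s\le1\})}\big)+\max(\delta,0)\,\|u\|_\infty ,
\]
where $C$ does not depend on $u$ or $\Theta$.
\item If $2\le q\le n$ and $b>s_1$, then
\[
\int_{\{s\le b\}}\Theta\wedge\Omega_u^q=\int_{\{s\le b\}}\Theta\wedge\Omega^q<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth non-decreasing function $\chi$ on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

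(i) We may add to $\Theta$ a small multiple of a Gauduchon form and then let this multiple tend to zero. So assume that $\Theta$ is strictly positive. The form
\[
\dc(\rho\Theta)=\kappa\wedge\Theta+d\rho\wedge d^c\Theta-d^c\rho\wedge d\Theta
\]
descends to $X$. By type, $d\rho\wedge d^c\Theta=-d^c\rho\wedge d\Theta$. By Stokes' theorem, $\int_Xd^c\rho\wedge d\Theta=\delta$. Hence $\int_X\dc(\rho\Theta)=-\delta$.

The operator $h\mapsto\dc(h\Theta)$ is elliptic. Its adjoint $h\mapsto\dc h\wedge\Theta$ has only constants in its kernel, by the maximum principle. So there is a smooth $h$ on $X$ with $\dc((\rho+h)\Theta)=-\delta\nu$, where $\nu$ is a smooth probability measure.

Put $\sigma=s+h$ and $\chi_R(\sigma)=\chi(\sigma/R+2)$. Then
\[
\dc\big(\chi_R(\sigma)\Theta\big)=-\delta\,\chi_R'(\sigma)\,\nu+\chi_R''(\sigma)\,d\sigma\wedge d^c\sigma\wedge\Theta .
\]
The last term is $O(R^{-2})$ and is supported where $-2R\le\sigma\le-R$. Let $\zeta=1-\chi(s)$. For large $R$, formula \eqref{stokes} and $u\le0$ give
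\begin{align*}
\int_Y\zeta\chi_R\,\Theta\wedge\dc u&=\int_Yu\,\dc(\zeta\chi_R\Theta)\\
&\le C\|\Theta\|_{C^2}\|u\|_{L^1(\{0\le s\le1\})}+\max(\delta,0)\|u\|_\infty+O(R^{-1}).
\end{align*}
Also $\int_Y\zeta\,\Theta\wedge\Omega\le C\|\Theta\|_{C^0}$. Adding the two and letting $R\to\infty$ proves (i).

(ii) For integers $k\le0$ put
\[
m_j(k)=\int_{\{k\le s\le k+1\}}\Omega_u^j\wedge\eta^{n-j}.
\]
By (i), applied to a Gauduchon form, $m_1(k)\to0$ as $k\to-\infty$.

Let $\xi\ge0$ be a smooth function supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Put $\Phi=\xi(s-k)\eta^{n-j-1}$. By \eqref{stokes},
\[
m_{j+1}(k)\le\int_Y\Phi\wedge\Omega\wedge\Omega_u^j+\int_Yu\,\dc\Phi\wedge\Omega_u^j\le C_u\sum_{|i-k|\le1}m_j(i)
\]
for $k\le-1$, with $C_u$ independent of $k$. By induction, $m_j(k)\to0$ for all $j\ge1$.

Now $\Omega_u^q-\Omega^q=\dc(uS)$, where $S=\sum_{j=0}^{q-1}\Omega_u^j\wedge\Omega^{q-1-j}$. Since $q\ge2$, the mass of $S$ on $\{k\le s\le k+1\}$ tends to zero as $k\to-\infty$. The form $\dc(\chi(s-k)\Theta)$ is supported in this slab and is bounded independently of $k$. Therefore
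\[
\int_Y\chi(s-k)\,\Theta\wedge(\Omega_u^q-\Omega^q)=\int_Yu\,\dc\big(\chi(s-k)\Theta\big)\wedge S\longrightarrow0 .
\]
The integrand on the left vanishes for $s>s_1$, and $\Omega^q=e^{qs}\omega^q$ has finite mass on $\{s\le b\}$. Monotone convergence gives (ii).
\end{proof}

We now construct the functions used in both theorems. Put
\[
g(s)=(1+|s|)^{-n/(n-1)},\qquad g_\eps(s)=\min\big(g(s),\,e^{ns}/\eps\big),\qquad 0<\eps<1 .
\]
The exponent is chosen so that $g$ is integrable, while $g^a$ is not integrable on $(-\infty,0]$ for $0<a\le(n-1)/n$.

\begin{pro}\label{env}
There are functions $u^\eps\in\Pc$, $0<\eps<1$, such that the following hold with $F_\eps=e^{\eps u^\eps}g_\eps(s)$.
\begin{enumerate}
\item $\Omega_{u^\eps}^n\ge F_\eps\,\omega^n$, with equality on $\{u^\eps<0\}$.
\item $\displaystyle\int_{\{u^\eps<0\}}\Omega^n\le M:=\int_\R g\,ds\int_X\omega^n$.
\item The family $(u^\eps)$ is bounded in $L^1_{\rm loc}(Y)$.
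\item If $h\ge0$ is a continuous function on $X$, not identically zero, and $0<a\le(n-1)/n$, then
\[
\lim_{\eps\to0}\int_{\{s\le0\}}h\,F_\eps^{\,a}\,dV=\infty .
\]
\end{enumerate}
\end{pro}

\begin{proof}
Fix $\eps$. Let $\Sc_t$ be the set of locally bounded $e^t\ot$-psh functions $v\le0$ on $\Xt$ with
\[
(e^t\ot+\dc v)^n\ge e^{\eps v}\,g_\eps(\rho+t)\,\omega^n .
\]

{\em Step 1: a subsolution.} Choose $A$ with $e^{-\eps A}\le\eps$. Put $v=-A(1-\chi(s-s_0))$, with $\chi$ as in the previous proof.

Where $s\le s_0$ we have $v=-A$ and $\Omega_v^n=e^{ns}\omega^n\ge e^{-\eps A}g_\eps\omega^n$. By \eqref{weak}, $\dc v\ge-C'A\omega$ everywhere, with $C'$ independent of $s_0$. So for large $s_0$ we have $\Omega_v\ge\omega$ where $s\ge s_0$. Since $g_\eps\le1$, it follows that $v_t\in\Sc_t$ for every $t$.

{\em Step 2: the envelope.} Let $u_t$ be the upper semicontinuous regularization of $\sup\Sc_t$. By (P1), $\Sc_t$ is stable under maxima. By Choquet's lemma and (P1) again, $u_t\in\Sc_t$. Since $\gamma^*\Sc_t=\Sc_{t+\ell(\gamma)}$, the $u_t$ define a function $u=u^\eps$ on $Y$. By Step 1, $u$ is bounded and vanishes for $s\ge s_0+1$.

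For $\tau\ge0$ we have $g_\eps(s+\tau)\le e^{n\tau}g_\eps(s)$. Also $e^\tau v\le v$ when $v\le0$. Hence $e^\tau\Sc_t\subset\Sc_{t+\tau}$, and $e^{-t}u_t$ is non-decreasing in $t$.

As $\tau\downarrow0$, the functions $e^{-\tau}u_{t+\tau}$ decrease to a function that is at least $u_t$. By (P1) this limit lies in $\Sc_t$, so it equals $u_t$. Thus $u\in\Pc$.

{\em Step 3: the equation.} Suppose $u_t(x)<0$. Choose a coordinate ball $B$ around $x$, and a smooth $\phi$ near $\bar B$ with $\dc\phi=e^t\ot$. Take $B$ so small that $\sup_{\bar B}u_t+\operatorname{osc}_{\bar B}\phi<0$.

Let $\varphi_j$ be continuous functions on $\partial B$ decreasing to $\phi+u_t$. By (P2), solve
\[
(\dc\psi_j)^n=e^{\eps(\psi_j-\phi)}g_\eps(\rho+t)\,\omega^n\ \text{ in }B,\qquad\psi_j=\varphi_j\ \text{ on }\partial B .
\]
The $\psi_j$ decrease to a solution $\psi\ge\phi+u_t$ of the same equation. We have $\limsup\psi\le\phi+u_t$ at $\partial B$, and $\psi-\phi<0$ by the maximum principle.

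The function equal to $\psi-\phi$ on $B$ and to $u_t$ elsewhere is therefore non-positive and $e^t\ot$-psh. It lies in $\Sc_t$, because $\partial B$ has Lebesgue measure zero. By maximality it equals $u_t$. This proves (i).

{\em Step 4: the volume of $\{u<0\}$.} Since $\max(u,0)=0$, (P1) gives $\Omega_u^n\le\Omega^n$ on $\{u=0\}$. Lemma~\ref{cons} (ii), with $\Theta=1$ and $q=n$, then gives
\[
\int_{\{u<0\}}\Omega^n\le\int_{\{u<0\}}\Omega_u^n=\int_{\{u<0\}}F_\eps\,\omega^n\le M .
\]
This is (ii).

{\em Step 5: uniformity in $\eps$.} Here we use that $\theta$ is not exact. Fix $t_0\in\R$. Take a relatively compact open set $B\subset\Xt$ that embeds in $X$ and has $\int_B\ot^n>0$. Since $\ell\ne0$, we may replace $B$ by a translate $\gamma B$ and assume that
\[
\frac{e^{nt_0}}n\int_B\ot^n>M .
\]
The set $B$ does not depend on $\eps$.

Suppose that $u^\eps_{t_0}<0$ everywhere on $B$. By monotonicity, $u^\eps_t<0$ on $B$ for all $t\le t_0$. Then
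\[
\int_{\{u^\eps<0\}}\Omega^n\ge\int_{-\infty}^{t_0}e^{nt}\,dt\int_B\ot^n>M ,
\]
which contradicts (ii). So $u^\eps_{t_0}$ vanishes somewhere in $B$.

As $\Xt$ is connected, the functions $u^\eps_{t_0}$ are bounded in $L^1_{\rm loc}(\Xt)$. For $t\ge t_0$ we have $0\ge u^\eps_t\ge e^{t-t_0}u^\eps_{t_0}$. Since $t_0$ is arbitrary, (iii) follows.

By (iii), $\eps u^\eps\to0$ in $L^1_{\rm loc}(Y)$. Hence $F_\eps\to g$ in measure on compact sets. Since $\int_{-\infty}^0g^a\,ds=\infty$, Fatou's lemma gives (iv).
\end{proof}

To apply pointwise inequalities, we pass to absolutely continuous parts. Let $\beta_\eps$ be the density of the absolutely continuous part of $\Omega_{u^\eps}$, taken for each $t$. It is a measurable semipositive $(1,1)$-form, defined almost everywhere on $Y$.

\begin{lem}\label{ac}
\begin{enumerate}
\item $\Theta\wedge\Omega_{u^\eps}^q\ge\Theta\wedge\beta_\eps^q$ for every continuous positive $(n-q,n-q)$-form $\Theta$.
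\item $\beta_\eps^n\ge F_\eps\,\omega^n$ almost everywhere.
\item $\beta_\eps=\Omega$ almost everywhere on $\{u^\eps=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t$ and work in a chart. Write $e^t\ot=\dc\phi$, $v=u_t^\eps$ and $\psi=\phi+v$. Let $\psi_r$ be the convolution of $\psi$ with a radial kernel of radius $r$. As $r\downarrow0$, $\psi_r$ decreases to $\psi$, and $\dc\psi_r\to\beta_\eps$ almost everywhere. So (i) follows from (P1) and Fatou's lemma.

For (ii), apply (P3) to a countable dense set of forms $H$ and take absolutely continuous parts. Then minimize over $H$ at each point. This gives (ii), because the determinant of a semipositive matrix is the infimum of $(\frac1n\operatorname{tr}_H)^n$ over the positive $H$ of determinant one.

For (iii), let $x\in\{v=0\}$ be a density point of this set. The functions $y\mapsto r^{-2}v(x+ry)$ are non-positive and vanish at $y=0$. Their Laplacians are bounded below, uniformly in $r$. So they are relatively compact in $L^1_{\rm loc}$. They tend to zero in measure, hence in $L^1_{\rm loc}$. It follows that the second derivatives at $x$ of the convolutions of $v$ tend to zero. Thus $\dc\psi_r(x)\to\dc\phi(x)$.
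\end{proof}

\subsection{Proof of Theorem A}

For a genuine LCK structure, the next statement is the theorem of \cite{PSY}. We need it for weak structures.

\begin{pro}\label{psef}
Let $(\omega,\theta)$ be a weak structure on $X$. Then $\int_X\kappa\wedge\Theta>0$ for every Gauduchon form $\Theta$. In particular, $\kappa$ is pseudoeffective and its Bott--Chern class is not zero.
\end{pro}

\begin{proof}
Suppose that $\int_X\kappa\wedge\Theta\le0$. By Lemma~\ref{cons} (i) and Proposition~\ref{env} (iii), the integrals $\int_{\{s\le0\}}\Theta\wedge\Omega_{u^\eps}$ are bounded independently of $\eps$.

On the other hand, $\Theta\ge c\,\eta^{n-1}$ for some $c>0$. Lemma~\ref{ac} and the inequality of the means give
\[
\Theta\wedge\Omega_{u^\eps}\ge c\Big(\frac{\beta_\eps^n}{dV}\Big)^{1/n}dV\ge c\Big(\frac{\omega^n}{dV}\Big)^{1/n}F_\eps^{1/n}\,dV .
\]
This contradicts Proposition~\ref{env} (iv). The last assertion follows from Lamari's lemma.
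\end{proof}

The passage to nefness is P\u aun's criterion \cite{Pa}; see also \cite[Proposition 3.3]{DP}. We recall the argument, in the form in which it is used.

\begin{lem}\label{paun}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $X$. Suppose that its pull-back to a resolution of any irreducible subvariety of positive dimension, including $X$ itself, is pseudoeffective. Then the class of $\alpha$ is nef.
\end{lem}

\begin{proof}
Fix $\eps>0$. We show that every analytic set $Z\subset X$ has a neighbourhood carrying a smooth function $f$ with $\alpha+\eps\eta+\dc f>0$. The proof is by induction on $\dim Z$, and finite sets are clear.

Let $A_0$ be the union of the singular set of $Z$ and its components of lower dimension. Let $\mu\colon\hat Z\to Z$ be a resolution by blow-ups of the top-dimensional part, biholomorphic over $Z\setminus A_0$. There are a Hermitian form $\hat\eta$ on $\hat Z$ and a quasi-psh function $\psi_0$, smooth outside $\mu^{-1}(A_0)$, with $\mu^*\eta+\dc\psi_0\ge\hat\eta$.

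By Demailly's regularization theorem \cite{De}, there is a quasi-psh $\psi_1$, smooth outside a nowhere dense analytic set $P$, with $\mu^*\alpha+\dc\psi_1\ge-\frac\eps2\hat\eta$. Put $A=A_0\cup\mu(P)$, so that $\dim A<\dim Z$. Add to $\psi_1+\eps\psi_0$ a small multiple of the pull-back of a quasi-psh function on $X$ with logarithmic poles along $A$. The result is a smooth function $\psi$ on $Z\setminus A$ that tends to $-\infty$ at $A$ and satisfies $\alpha+\eps\eta+\dc\psi>0$ along $Z\setminus A$.

Let $f_A$ be given near $A$ by the induction hypothesis. For large $K$, glue $\psi$ and $f_A-K$ by a regularized maximum. This gives a function $f_0$ on $Z$, equal to $f_A-K$ near $A$, with $\alpha+\eps\eta+\dc f_0>0$ along $Z\setminus A$. Extend $f_0$ smoothly to $X$, keeping it equal to $f_A-K$ near $A$.

Finally, let $G=\sum\xi_j^2|h_{jk}|^2$, where the $h_{jk}$ are local generators of the ideal of $Z$ and the $\xi_j^2$ form a partition of unity. Along $Z$ the form $\dc G$ is semipositive, and it is positive in the normal directions at smooth points. So $f=f_0+K'G$ works near $Z$ when $K'$ is large.
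\end{proof}

Now let $(X,\omega)$ be strict LCK, and let $\mu\colon\hat Z\to X$ be a resolution of an irreducible subvariety of positive dimension. There are three cases.
\begin{itemize}
\item If $\hat Z$ is a curve, then $\mu^*\kappa$ is $d$-exact, hence $\dc$-exact.
\item If $\mu^*\theta=-dh$, then $\mu^*\kappa=\dc h$.
\item Otherwise $(\mu^*\omega,\mu^*\theta)$ is a weak structure on $\hat Z$, and Proposition~\ref{psef} applies.
\end{itemize}
In each case $\mu^*\kappa$ is pseudoeffective. Lemma~\ref{paun}, with $\eta=\omega$, proves Theorem A.\hfill$\square$

\subsection{Proof of Theorem B}

From now on $\omega$ is a strict LCK metric and $\eta=\omega$.

\begin{pro}\label{bound}
If $\Theta$ is an admissible $(p,p)$-form and $q=n-p$, then
\[
\sup_{0<\eps<1}\ \int_{\{s\le0\}}\Theta\wedge\beta_\eps^q<\infty .
\]
\end{pro}

\begin{proof}
Write $u=u^\eps$. By Lemma~\ref{ac} (i), it suffices to bound $\int_{\{s\le0\}}\Theta\wedge\Omega_u^q$.

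If $q=1$, then $\Theta$ is closed. Since $\kappa$ is exact, $\int_X\kappa\wedge\Theta=0$. The bound follows from Lemma~\ref{cons} (i) and Proposition~\ref{env} (iii).

Let $q\ge2$. By Lemma~\ref{ac} (i) and (iii), $\Theta\wedge\Omega_u^q\ge\Theta\wedge\Omega^q$ on $\{u=0\}$. Subtract this inequality, integrated over $\{0<s\le b,\ u=0\}$, from the identity of Lemma~\ref{cons} (ii). We obtain
\[
\int_{\{s\le0\}}\Theta\wedge\Omega_u^q\le\int_{\{s\le0\}}\Theta\wedge\Omega^q+\int_{\{s>0,\ u<0\}}\Theta\wedge\Omega^q .
\]
The first term on the right is a finite constant. For $s>0$ we have $\Theta\wedge\Omega^q\le Ce^{qs}\omega^n\le C\Omega^n$. So the second term is at most $CM$, by Proposition~\ref{env} (ii).
\end{proof}

To prove (i), suppose that an admissible $(p,p)$-form $\Theta$ is strictly positive at some point. Then $\Theta-h\,\omega^p$ is positive for some continuous $h\ge0$ that is not identically zero. Put $q=n-p$. Maclaurin's inequality and Lemma~\ref{ac} (ii) give, almost everywhere,
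\[
\Theta\wedge\beta_\eps^q\ge h\,\omega^p\wedge\beta_\eps^q\ge h\Big(\frac{\beta_\eps^n}{\omega^n}\Big)^{q/n}\omega^n\ge h\,F_\eps^{q/n}\,\omega^n .
\]
Since $q\le n-1$, Proposition~\ref{env} (iv) contradicts Proposition~\ref{bound}.

To prove (ii), let $\Theta$ and $\Theta'$ be admissible of bidegrees $(p,p)$ and $(q,q)$, with $p+q=n$. Let $\beta$ be a positive definite $(1,1)$-form at a point. The $\beta$-norm of a positive form is bounded by a dimensional constant times its $\beta$-trace. Therefore
\[
\Big|\frac{\Theta\wedge\Theta'}{\beta^n}\Big|\le C_n\,\frac{\Theta\wedge\beta^q}{\beta^n}\cdot\frac{\Theta'\wedge\beta^p}{\beta^n}.
\]
Apply this to $\beta_\eps$, which is positive definite almost everywhere by Lemma~\ref{ac} (ii). With $h=|\Theta\wedge\Theta'/\omega^n|^{1/2}$ we get
\[
\Theta\wedge\beta_\eps^q+\Theta'\wedge\beta_\eps^p\ \ge\ 2C_n^{-1/2}\,h\,F_\eps^{1/2}\,\omega^n .
\]
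By Proposition~\ref{bound}, the integral of the left side over $\{s\le0\}$ stays bounded. Since $\frac12\le\frac{n-1}n$, Proposition~\ref{env} (iv) forces $h=0$. Theorem B is proved.\hfill$\square$

\subsection{The canonical direction and further remarks}

\begin{cor}\label{cor1}
Let $X$ be a compact strict LCK manifold of dimension $n$.
\begin{enumerate}
\item No Hermitian form $\gamma$ on $X$ satisfies $\dc\gamma^p=0$ for some $1\le p\le n-2$. In particular, if $n\ge3$ there is no astheno-K\"ahler metric, this being the case $p=n-2$. There is also no closed strictly positive $(p,p)$-form with $1\le p\le n-1$.
\item Every smooth closed semipositive $(1,1)$-form $\varpi$ satisfies $\varpi^n=0$.
\item If $\alpha$ and $\alpha'$ are closed holomorphic forms of positive degrees with sum $n$, then $\alpha\wedge\alpha'=0$. In particular, if $n\ge4$ then every closed holomorphic 2-form is degenerate at every point.
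\item There is no surjective generically finite holomorphic map $X\to X_1\times X_2$, where $X_1$ and $X_2$ are compact complex manifolds of positive dimension.
\end{enumerate}
\end{cor}

\begin{proof}
Statements (i) and (ii) are special cases of Theorem B (i).

For a closed holomorphic $p$-form $\alpha$, the form $i^{p^2}\alpha\wedge\bar\alpha$ is closed and positive. So the first part of (iii) follows from Theorem B (ii). If $\sigma$ is a closed holomorphic 2-form and $n=2m\ge4$, take $\alpha=\sigma$ and $\alpha'=\sigma^{m-1}$. If $n$ is odd, every 2-form is degenerate.

For (iv), apply Theorem B (ii) to the pull-backs of volume forms on $X_1$ and $X_2$.
\end{proof}

On a Vaisman manifold, the kernel of $\dc\log r^2$ is the canonical foliation. The following statement shows that its uniqueness does not depend on the cone.

\begin{cor}\label{cor2}
Let $X$ be a compact strict LCK manifold. Let $\varpi$ be a smooth closed semipositive $(1,1)$-form, of rank $n-1$ on an open set $U$. Then on $U$ the kernel of $\varpi$ lies in the kernel of every admissible $(1,1)$-form, and in the kernel of every closed holomorphic form of degree between $1$ and $n-1$. In particular, two such forms $\varpi$ have the same kernel wherever both have rank $n-1$.
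\end{cor}

\begin{proof}
At a point of $U$, choose coordinates with $\varpi=i\sum_{j<n}dz_j\wedge d\bar z_j$.

If $\Theta$ is an admissible $(1,1)$-form, Theorem B (ii) gives $\Theta\wedge\varpi^{n-1}=0$. This says that $\Theta_{n\bar n}=0$. By semipositivity, $\partial/\partial z_n$ lies in the kernel of $\Theta$.

If $\alpha=\sum\alpha_I\,dz_I$ is a closed holomorphic $p$-form, then $i^{p^2}\alpha\wedge\bar\alpha\wedge\varpi^{n-p}=0$. The left side is a positive multiple of $\sum_{I\ni n}|\alpha_I|^2$. So the contraction of $\alpha$ with $\partial/\partial z_n$ vanishes.
\end{proof}

\begin{rem}\label{sharp}
Theorem A cannot hold with $\eps=0$. Kato surfaces are strict LCK \cite{Br}, but carry no non-zero smooth closed semipositive $(1,1)$-form, by the classification of surfaces of K\"ahler rank one; see \cite{CT} and the discussion in \cite{OV}.

In Theorem B, closedness cannot be weakened to $\dc$-closedness for $p=n-1$, because Gauduchon forms always exist. In the proof, this is the term $\max(\delta,0)\|u\|_\infty$ of Lemma~\ref{cons} (i). Finally, the bound $n\ge4$ in Corollary~\ref{cor1} (iii) is needed, since primary Kodaira surfaces are strict LCK and holomorphic symplectic.
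\end{rem}

\begin{thebibliography}{OVV}
\small

\bibitem[AO]{AO} D.~Angella, A.~Otiman, \emph{A note on compatibility of special Hermitian structures}, arXiv preprint (2023).

\bibitem[BT1]{BT79} E.~Bedford, B.~A.~Taylor, \emph{The Dirichlet problem for an equation of complex Monge--Amp\`ere type}, in: Partial differential equations and geometry, Dekker, 1979, 39--50.

\bibitem[BT2]{BT82} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Br]{Br} M.~Brunella, \emph{Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. 202 (2011), 77--81.

\bibitem[Ce]{Ce} U.~Cegrell, \emph{On the Dirichlet problem for the complex Monge--Amp\`ere operator}, Math. Z. 185 (1984), 247--251.

\bibitem[Ch]{Ch} I.~Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016), 603--615.

\bibitem[CT]{CT} I.~Chiose, M.~Toma, \emph{On compact complex surfaces of K\"ahler rank one}, Amer. J. Math. 135 (2013), 851--860.

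\bibitem[De]{De} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[DP]{DP} J.-P.~Demailly, M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[DT]{DT} E.~Di Nezza, S.~Trapani, \emph{Monge--Amp\`ere measures on contact sets}, Math. Res. Lett. 28 (2021), 1337--1352.

\bibitem[Di]{Di} S.~Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. 262 (2009), 1--15.

\bibitem[Ga]{Ga} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.

\bibitem[GO]{GO} G.~Gentili, A.~Otiman, \emph{On the existence of special Hermitian metrics on lcK manifolds}, arXiv:2612.03955.

\bibitem[GLZ]{GLZ} V.~Guedj, C.~H.~Lu, A.~Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. 113 (2019), 273--313.

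\bibitem[GZ]{GZ} V.~Guedj, A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Math. 26, 2017.

\bibitem[IPP]{IPP} S.~Ivanov, M.~Parton, P.~Piccinni, \emph{Locally conformal parallel $\mathrm G_2$ and $\mathrm{Spin}(7)$ manifolds}, Math. Res. Lett. 13 (2006), 167--177.

\bibitem[La]{La} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999), 263--285.

\bibitem[OT]{OT} K.~Oeljeklaus, M.~Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005).

\bibitem[OV]{OV} L.~Ornea, M.~Verbitsky, \emph{Balanced metrics and Gauduchon cone of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2025); arXiv:2407.04623.

\bibitem[OVV]{OVV} L.~Ornea, M.~Verbitsky, V.~Vuletescu, \emph{Do products of compact complex manifolds admit LCK metrics?}, arXiv:2211.08111.

\bibitem[PSY]{PSY} C.~Pan, L.~Sheng, H.~You, \emph{Weight-degree positivity for strict locally conformally K\"ahler manifolds}, arXiv:2612.01497.

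\bibitem[Pa]{Pa} M.~P\u aun, \emph{Sur l'effectivit\'e num\'erique des images inverses de fibr\'es en droites}, Math. Ann. 310 (1998), 411--421.

\bibitem[Po]{Po} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016), 649--655.

\bibitem[St]{St} M.~Stanciu, \emph{On products of locally conformally K\"ahler manifolds}, arXiv:2609.05964.

\bibitem[Va]{Va} I.~Vaisman, \emph{On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. 262 (1980), 533--542.

\end{thebibliography}
\end{document}
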